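\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bn}{{\bf n}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ol}{\overline}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A positive and entropy-satisfying Lagrange-projection scheme of arbitrary order in space and time without CFL condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Renac (Numer. Math., 135 (2017)) established positivity of the mean density and a cell entropy inequality for a discontinuous Galerkin Lagrange-projection scheme for the isentropic Euler equations. His result is first order in time and requires a CFL condition and a subcharacteristic condition. We construct a Lagrange-projection scheme of arbitrary order in space and time, on simplicial meshes in any dimension, which needs neither condition. For every time step the discrete problem has a solution, the density is positive at every point, and the entropy of the whole polynomial solution satisfies a cell inequality. These properties extend to the full system of gas dynamics. For smooth isentropic flows and degrees $p$ in space and $q$ in time with $\min(p,q+1)>d/2$, we prove an $L^2$ error bound $O(h^p+\Delta t^{q+1})$, limiter included, for any fixed ratio $\Delta t/h$. The Lagrange step is a nonlinear system, and integrals are assumed exact.

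\medskip\noindent
{\bf Keywords} Lagrange-projection $\cdot$ discontinuous Galerkin method $\cdot$ large time steps $\cdot$ entropy inequality $\cdot$ positivity $\cdot$ error estimate

\noindent
{\bf Mathematics Subject Classification} 65M12 $\cdot$ 65M15 $\cdot$ 65M60
\end{abstract}

\section{Introduction}

When sound travels much faster than the fluid, the time step of an explicit scheme is dictated by waves that may be of little interest. Lagrange-projection methods avoid this by treating the pressure implicitly along trajectories and then returning to a fixed mesh. Coquel {\it et al.} \cite{coquel} showed that a first-order finite volume method of this kind can keep the density positive and satisfy an entropy inequality.

Renac \cite{renac1} carried these properties over to discontinuous Galerkin (DG) approximations of any degree for the one-dimensional isentropic equations. His main result \cite[Theorem~4]{renac1} gives positivity of the new mean density and bounds the entropy of the new cell mean. It assumes a CFL condition and a subcharacteristic condition, both of which involve the solution of the implicit step. It concerns a first-order time discretization, and the design of a suitable high-order one is left open there. A related scheme was given in \cite{chalons}, and the full Euler equations were treated in \cite{renac2}, again under conditions on the time step.

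Other approaches provide part of what is wanted. The energy-stable scheme of \cite{arun} and the unconditionally stable Lagrangian scheme of \cite{plessier} are first order. High-order variational Lagrangian schemes with an entropy-stable space discretization appear in \cite{fu}. Space-time DG methods \cite{hiltebrand,friedrich} satisfy entropy inequalities for any time step, provided the discrete solution exists and is admissible. Fully discrete cell entropy inequalities were recently obtained for explicit high-order DG schemes by scaling toward the cell mean \cite{liu1,wu,liu2}. These schemes are subject to the acoustic CFL condition, and applying their limiter after each Runge-Kutta stage can reduce the order to one \cite{liu1,liu2}. Error estimates for entropy-stable DG methods were proved in \cite{chen} in the semi-discrete setting.

The objective of this work is to obtain solvability, positivity and a cell entropy inequality for every time step, at any order in space and time, together with a proof of that order. We do not know of an earlier scheme for gas dynamics with all these properties. We let the Lagrange step move the fluid and then project exactly, so that there is no splitting error. We also add a viscous stress which vanishes until a cell deforms by a fixed amount within one step, and which blows up before the cell can fold. This stress replaces the CFL condition.

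Several ingredients are borrowed. Continuous high-order velocities in Lagrangian hydrodynamics are used in \cite{dobrev,fu}. The time discretization is a nonlinear version of Walkington's DG--CG method, and we use his weighted test function \cite{walkington} (see \cite{gomez} for a quasilinear application). Face fluxes are recovered by equilibration, as in \cite{ladeveze,abgrall}. The limiter is that of Zhang and Shu \cite{zhang} with the entropy constraint of \cite{liu1,wu}, and the error analysis uses the relative entropy \cite{dafermos}. The scheme is more costly than that of \cite{renac1}: its implicit step is nonlinear, and the projection involves intersections of moved and fixed cells.

Section~\ref{sec:model} recalls the model and section~\ref{sec:scheme} defines the scheme. Positivity and the entropy inequality are proved in section~\ref{sec:prop}, and the error estimate in section~\ref{sec:acc}. Section~\ref{sec:concl} contains concluding remarks.

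\section{Model problem}\label{sec:model}

\subsection{Isentropic Euler equations}

On the torus $\Omega=(\mathbb{R}/\mathbb{Z})^d$, $d\geq1$, we consider
\begin{equation}\label{eq:euler}
 \partial_t\bu+\dv{\bf f}(\bu)=0,\qquad
 \bu=\begin{pmatrix}\rho\\ \rho v\end{pmatrix},\qquad
 {\bf f}(\bu)=\begin{pmatrix}\rho v^\top\\ \rho v\otimes v+\p\,\Id\end{pmatrix},
\end{equation}
with states in $\Omega^a=\{\bu:\rho>0\}$. The pressure is a smooth function of $\tau=1/\rho$ with $\p'(\tau)<0$, and the internal energy satisfies $e'=-\p$. The total energy
\[
 \eta(\bu)=\tfrac12\rho|v|^2+\rho e(\tau)
\]
has a positive definite Hessian on $\Omega^a$. Admissible solutions satisfy $\partial_t\eta+\dv((\eta+\p)v)\leq0$.

\subsection{Lagrange-projection decomposition}

Let $Y(t,x)$ be the position, after a time $t$, of the particle of a smooth flow that starts at $x$, where the density is $\rho_0(x)$. Then \eqref{eq:euler} is equivalent to
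\begin{equation}\label{eq:lag}
 \partial_tY=V,\qquad \rho_0\partial_tV+\dv(P_Y\cof\nabla Y)=0,\qquad P_Y=\p(\tau_Y),\quad \tau_Y=J_Y/\rho_0,
\end{equation}
with $J_Y=\det\nabla Y$. Here $\cof A=(\det A)A^{-\top}$ and the divergence acts on rows. The Eulerian state at the point $Y$ is $(1,V)/\tau_Y$. A time step will consist in approximating \eqref{eq:lag} and projecting this state onto the mesh.

\section{Discontinuous Galerkin formulation}\label{sec:scheme}

\subsection{Numerical solution and discrete flow}

Let $\Omega_h$ be a conforming triangulation of $\Omega$ by closed simplices $\kappa$ of diameter at most $h$. Fix $p\geq1$, $q\geq0$ and $\Delta t>0$, and set $t^{(n)}=n\Delta t$ and $I=[0,\Delta t]$. Let ${\cal V}_h^p$ be the space of discontinuous piecewise polynomials of degree at most $p$. The numerical solution is $\bu_h^n=(\rho^n,\rho^nv^n)\in({\cal V}_h^p)^{d+1}$, with $\rho^n>0$ on each closed cell. The mean of a function $g$ over $\kappa$ is written $\ol g_\kappa$.

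Within a step, the velocity is sought in
\[
 {\cal W}_h={\cal P}_q\big(I;({\cal V}_h^p\cap C^0(\Omega))^d\big).
\]
With $v\in{\cal W}_h$ we associate
\[
 X(t,x)=x+\int_0^tv(t',x)\,dt',\qquad J=\det\nabla X,\qquad
 s_\kappa(v)=\max_{I\times\kappa}|\nabla X-\Id|_{\rm op},
\]
and $s(v)=\max_\kappa s_\kappa(v)$. If $s(v)<\frac12$, then $X(t,\cdot)$ is the identity plus a periodic contraction. It is therefore a bi-Lipschitz homeomorphism of $\Omega$, and
\begin{equation}\label{eq:J}
 2^{-d}<J<(3/2)^d .
\end{equation}
On a face with normal $\bn$, the vector $(\cof\nabla X)\bn$ involves only tangential derivatives, so it is the same on both sides. Hence the Piola identity $\dv\cof\nabla X=0$ holds in the sense of distributions on $\Omega$.

\subsection{Lagrange step}

Fix $\nu_0>0$. For $s(v)<\frac12$, define on $I\times\kappa$
\begin{equation}\label{eq:stress}
 \tau=\frac{J}{\rho^n},\qquad P=\p(\tau),\qquad \Pi=P\cof\nabla X-\nu_\kappa\nabla v,\qquad
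 \nu_\kappa=\nu_0\frac{(4s_\kappa(v)-1)^+}{1-2s_\kappa(v)},
\end{equation}
and the residuals
\[
 R_\kappa(v;\varphi)=\int_I\!\int_\kappa\big(\rho^n\partial_tv\cdot\varphi-\Pi:\nabla\varphi\big)+\int_\kappa\rho^n(v(0)-v^n)\cdot\varphi(0),\qquad R=\sum_\kappa R_\kappa .
\]
The Lagrange step is to find $v\in{\cal W}_h$ such that
\begin{equation}\label{eq:step}
 s(v)<\tfrac12,\qquad R(v;\varphi)=0\quad\forall\varphi\in{\cal W}_h .
\end{equation}
The viscosity vanishes in $\kappa$ when $\Delta t\max_{I\times\kappa}|\nabla v|\leq\frac14$, a condition in which neither $h$ nor the sound speed appears. With $X_1=X(\Delta t,\cdot)$, the state after this step is defined almost everywhere by
\begin{equation}\label{eq:push}
 \bu^{n+1^-}\circ X_1=\frac{\rho^n}{J(\Delta t)}\big(1,v(\Delta t)\big).
\end{equation}

\subsection{Projection step and limiting strategy}\label{sec:proj}

Fix $0<\epsilon<1$, and let $\pi_h$ be the $L^2$ projection onto ${\cal V}_h^p$. Given a measurable $\bw$ with values in a compact subset of $\Omega^a$, set
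\[
 \bu^\theta=\ol\bw_\kappa+\theta(\pi_h\bw-\ol\bw_\kappa)\quad\text{on }\kappa .
\]
We define ${\cal L}\bw=\bu^{\theta_\kappa}$ on $\kappa$, where $\theta_\kappa$ is the largest $\theta\in[0,1]$ such that
\begin{equation}\label{eq:lim}
 \min_\kappa\rho^\theta\geq\epsilon\,\ol{\rho^\theta}_\kappa,\qquad \int_\kappa\eta(\bu^\theta)\leq\int_\kappa\eta(\bw).
\end{equation}
These conditions define a closed set, which contains $\theta=0$ by Jensen's inequality. The operator ${\cal L}$ preserves cell means. The time step ends with
\begin{equation}\label{eq:update}
 \bu_h^{n+1}={\cal L}\bu^{n+1^-}.
\end{equation}

\section{Properties of the discrete scheme}\label{sec:prop}

The main result of this section is Theorem~\ref{th:main}. No regularity of the mesh is required. We use the following consequence of Brouwer's theorem: if $A$ maps a closed ball centered at the origin of a finite-dimensional normed space continuously into the dual space, and $\langle A(z),z\rangle>0$ on its boundary, then $A$ has a zero in the ball.

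\subsection{Solvability of the Lagrange step}

\begin{lemma}\label{lem:energy}
Let $v\in{\cal W}_h$ with $s(v)<\frac12$, and set
\[
 D=\tfrac12\rho^n|v(0)-v^n|^2+\nu_\kappa\int_I|\nabla v|^2\geq0\quad\text{on }\kappa.
\]
Then
\begin{equation}\label{eq:energy}
 R_\kappa(v;v)=\int_{X_1(\kappa)}\eta(\bu^{n+1^-})-\int_\kappa\eta(\bu_h^n)+\int_\kappa D .
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_tJ=\cof\nabla X:\nabla v$, we have $-P\cof\nabla X:\nabla v=\rho^n\partial_te(\tau)$. Moreover,
\[
 \int_I\partial_tv\cdot v+(v(0)-v^n)\cdot v(0)=\tfrac12|v(\Delta t)|^2-\tfrac12|v^n|^2+\tfrac12|v(0)-v^n|^2 .
\]
Integrate, and change variables by means of \eqref{eq:push}.
\end{proof}

\begin{lemma}\label{lem:exist}
For every $\Delta t>0$, the solutions of \eqref{eq:step} form a nonempty compact set.
\end{lemma}

\begin{proof}
Let $\hat v=\int_\Omega\rho^nv^n/\int_\Omega\rho^n$, and let ${\cal W}_h^0$ consist of the $w\in{\cal W}_h$ with $\int_\Omega\rho^nw(t)=0$ for all $t$. Then ${\cal W}_h={\cal W}_h^0\oplus{\cal P}_q(I)^d$, and $s$ is a norm on ${\cal W}_h^0$.

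For test functions $\varphi\in{\cal P}_q(I)^d$, equation \eqref{eq:step} reads
\[
 \int_Im'\cdot\varphi+m(0)\cdot\varphi(0)=0,\qquad m(t)=\int_\Omega\rho^n(v(t)-v^n).
\]
Taking $\varphi=tm'$ and then $\varphi$ constant shows that this is equivalent to $m=0$, that is, to $v=\hat v+w$ with $w\in{\cal W}_h^0$. It remains to solve $R(\hat v+w;\cdot)=0$ on ${\cal W}_h^0$. This residual is continuous in $w$ for $s(w)<\frac12$.

By \eqref{eq:J}, $\tau$ stays in a compact subset of $(0,\infty)$ independent of $w$. Since $R(v;\hat v)=0$, Lemma~\ref{lem:energy} gives
\[
 R(v;w)=R(v;v)\geq-C_0+\sum_\kappa\nu_\kappa\int_I\!\int_\kappa|\nabla v|^2,
\]
with $C_0$ independent of $w$. Equivalence of norms for polynomials on a reference prism gives $c_1=c_1(p,q,d)$ such that
\begin{equation}\label{eq:inv}
 s_\kappa(v)^2\leq\Delta t^2\max_{I\times\kappa}|\nabla v|^2\leq\frac{c_1\Delta t}{|\kappa|}\int_I\!\int_\kappa|\nabla v|^2 .
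\end{equation}
As $\nu_\kappa\to\infty$ when $s_\kappa\to\frac12$, there is $s_*\in(0,\frac12)$ such that $R(v;w)>0$ whenever $s_*\leq s(w)<\frac12$. Thus there is a solution in the compact ball $s(w)\leq s_*$, and none outside it.
\end{proof}

\subsection{Numerical fluxes}

From now on $v$ solves \eqref{eq:step}. For a face $F$ of $\kappa$, we write $\bn$ for the outer unit normal and $\kappa'$ for the neighbor across $F$. When $d=1$, integration over $F$ is evaluation and $|F|=1$.

\begin{lemma}\label{lem:trac}
There are bounded functions $\Pi^\star_{\kappa,F}=-\Pi^\star_{\kappa',F}:I\times F\to\mathbb{R}^d$ such that
\begin{equation}\label{eq:trac}
 R_\kappa(v;\varphi)+\sum_{F\subset\partial\kappa}\int_I\!\int_F\Pi^\star_{\kappa,F}\cdot\varphi=0
 \qquad\forall\varphi\in{\cal P}_q(I;{\cal P}_p(\kappa))^d .
\end{equation}
The function $\Pi^\star_{\kappa,F}$ depends only on $\bu_h^n$ and $v$ in the cells that meet $F$. If $\bu_h^n$ is one constant state in these cells and $v=v^n$ there, then $\Pi^\star_{\kappa,F}=\p(1/\rho^n)\bn$.
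\end{lemma}

\begin{proof}
Let $\{\Pi\}$ be the average of the two traces of $\Pi$, and put
\[
 r_\kappa(\varphi)=R_\kappa(v;\varphi)+\int_I\!\int_{\partial\kappa}\{\Pi\}\bn\cdot\varphi .
\]
Let $(\phi_i)$ be the continuous Lagrange basis of degree $p$, with nodes $x_i$, and let $(\psi_k)$ be a basis of ${\cal P}_q(I)^d$. By \eqref{eq:step}, $\sum_{\kappa\ni x_i}r_\kappa(\psi_k\phi_i)=0$.

The cells containing $x_i$, linked through the faces containing $x_i$, form a connected graph. Hence there are numbers $g^{ik}_{\kappa,F}=-g^{ik}_{\kappa',F}$ with
\[
 \sum_{F\subset\partial\kappa,\;F\ni x_i}g^{ik}_{\kappa,F}=-r_\kappa(\psi_k\phi_i)\qquad\forall\kappa\ni x_i .
\]
We take the solution of least Euclidean norm. The traces of the $\phi_i$ with $x_i\in F$ form a basis of ${\cal P}_p(F)$, and the other $\phi_i$ vanish on $F$. So there is a unique $g_{\kappa,F}\in{\cal P}_q(I;{\cal P}_p(F))^d$ with $\int_I\int_Fg_{\kappa,F}\cdot\psi_k\phi_i=g^{ik}_{\kappa,F}$. Then $\Pi^\star_{\kappa,F}=\{\Pi\}\bn+g_{\kappa,F}$ satisfies \eqref{eq:trac} and is local.

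For a constant state, $\Pi=\p\,\Id$. The divergence theorem gives $r_\kappa(\psi_k\phi_i)=0$ for $x_i\in F$, whence $g_{\kappa,F}=0$.
\end{proof}

Let $X_\xi=x+\xi(X_1-x)$ for $0\leq\xi\leq1$. The signed integral of a bounded Borel function $g$ over the region swept by $F$ is
\[
 {\cal T}_{\kappa,F}[g]=\int_0^1\!\int_Fg(X_\xi)\,(X_1-x)\cdot(\cof\nabla X_\xi)\bn\;dS\,d\xi=-{\cal T}_{\kappa',F}[g].
\]
We have
\begin{equation}\label{eq:swept}
 \int_\kappa g=\int_{X_1(\kappa)}g-\sum_{F\subset\partial\kappa}{\cal T}_{\kappa,F}[g].
\end{equation}
For smooth $g$ this is the Reynolds transport formula. The general case follows by mollification and dominated convergence. Indeed, by the area formula, the Jacobian of $(\xi,x)\mapsto X_\xi(x)$ on $[0,1]\times F$ vanishes almost everywhere on the preimage of a null set.

We define the numerical fluxes
\begin{align*}
 {\bf h}_{\kappa,F}&=\frac1{\Delta t|F|}\Big({\cal T}_{\kappa,F}[\bu^{n+1^-}]+\Big(0,\int_I\!\int_F\Pi^\star_{\kappa,F}\Big)\Big),\\
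 H_{\kappa,F}&=\frac1{\Delta t|F|}\Big({\cal T}_{\kappa,F}[\eta(\bu^{n+1^-})]+\int_I\!\int_F\Pi^\star_{\kappa,F}\cdot v\Big).
\end{align*}
As in \cite{renac1}, each is the sum of a transport part and a pressure part. They change sign when $\kappa$ is replaced by $\kappa'$. They involve $\bu_h^n$ and $v$ only in the cells that meet $F$ or whose images under $X_1$ meet the swept region. They are consistent: if $\bu_h^n$ is a constant state $\bu$ in those cells and $v=v^n$ there, then ${\bf h}_{\kappa,F}={\bf f}(\bu)\bn$ and $H_{\kappa,F}=(\eta+\p)v\cdot\bn$.

\subsection{Positivity and entropy inequality}

\begin{theorem}\label{th:main}
Let $d\geq1$, $p\geq1$, $q\geq0$ and $\Delta t>0$ be arbitrary, and let $\rho^n>0$ on each closed cell. Then \eqref{eq:step} has a solution. For every solution and every cell $\kappa$, the update \eqref{eq:update} is positive,
\begin{equation}\label{eq:pos}
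 \min_\kappa\rho^{n+1}\geq\epsilon\,\ol\rho_\kappa^{\,n+1}\geq\epsilon\,(2/3)^d\inf_\Omega\rho^n>0,
\end{equation}
is conservative,
\begin{equation}\label{eq:cons}
 \ol\bu_\kappa^{\,n+1}-\ol\bu_\kappa^{\,n}+\frac{\Delta t}{|\kappa|}\sum_{F\subset\partial\kappa}|F|\,{\bf h}_{\kappa,F}=0,
\end{equation}
and satisfies the entropy inequality
\begin{equation}\label{eq:ent}
 \ol{\eta(\bu_h^{n+1})}_\kappa-\ol{\eta(\bu_h^n)}_\kappa+\frac{\Delta t}{|\kappa|}\sum_{F\subset\partial\kappa}|F|\,H_{\kappa,F}\leq-\ol D_\kappa\leq0 .
\end{equation}
The scheme is thus defined for all $n$, and its viscous stress obeys
\begin{equation}\label{eq:visc}
 \sum_{n\geq0}\sum_\kappa\int_I\!\int_\kappa|\nu_\kappa\nabla v|\leq4\sqrt{c_1}\,\Delta t\,\Big(\int_\Omega\eta(\bu_h^0)-\eta\Big(\int_\Omega\bu_h^0\Big)\Big).
\end{equation}
\end{theorem}

\begin{proof}
Existence is Lemma~\ref{lem:exist}. By \eqref{eq:J} and \eqref{eq:push}, $\bu^{n+1^-}$ is bounded and its density is at least $(2/3)^d\inf\rho^n$. With \eqref{eq:lim}, this gives \eqref{eq:pos}.

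From \eqref{eq:push}, and from \eqref{eq:trac} with constant $\varphi$,
\[
 \int_{X_1(\kappa)}\bu^{n+1^-}=\int_\kappa\bu_h^n-\sum_{F\subset\partial\kappa}\Big(0,\int_I\!\int_F\Pi^\star_{\kappa,F}\Big).
\]
Together with \eqref{eq:swept}, this is \eqref{eq:cons}. Taking $\varphi=v$ in \eqref{eq:trac} and using \eqref{eq:energy} and \eqref{eq:swept}, we obtain
\begin{equation}\label{eq:balance}
 \int_\kappa\eta(\bu^{n+1^-})-\int_\kappa\eta(\bu_h^n)+\Delta t\sum_{F\subset\partial\kappa}|F|\,H_{\kappa,F}=-\int_\kappa D .
\end{equation}
The second condition in \eqref{eq:lim} now gives \eqref{eq:ent}.

Finally, if $\nu_\kappa>0$ then $s_\kappa>\frac14$, and \eqref{eq:inv} yields $\Delta t|\kappa|\leq16c_1\Delta t^2\int_I\int_\kappa|\nabla v|^2$. By the Cauchy-Schwarz inequality,
\[
 \int_I\!\int_\kappa|\nu_\kappa\nabla v|\leq4\sqrt{c_1}\,\Delta t\int_\kappa D .
\]
Sum over $\kappa$ and $n$ and use \eqref{eq:ent}. This proves \eqref{eq:visc}, because $\int_\Omega\eta(\bu_h^n)\geq\eta(\int_\Omega\bu_h^0)$ by Jensen's inequality and \eqref{eq:cons}.
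\end{proof}

Since $\eta(\ol\bu_\kappa^{\,n+1})\leq\ol{\eta(\bu_h^{n+1})}_\kappa$, inequality \eqref{eq:ent} implies one of the form proved in \cite{renac1}. Unlike the latter, it has the same quantity at both time levels, so it can be iterated. Estimate \eqref{eq:visc} shows that the added stress is $O(\Delta t)$ in $L^1$, even in the presence of shocks.

\subsection{Full system of gas dynamics}

In this subsection only, $\bu=(\rho,\rho v,\rho E)$ with $E=e+\frac12|v|^2$, and $\Omega^a=\{\rho>0,\ e>0\}$. The internal energy $e(\tau,S)$ is smooth, $S$ is the specific entropy, and $\p=-\partial_\tau e$. We assume that $e(\tau,\cdot)$ is an increasing diffeomorphism of $\mathbb{R}$ onto $(0,\infty)$ and that $\eta=-\rho S$ is convex in $\bu$. The polytropic ideal gas is an example \cite{godlewski}.

We modify the scheme in three places. In \eqref{eq:stress} we take $P=\p(\tau,S^n(x))$. We complete \eqref{eq:push} with
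\[
 e^{n+1^-}\circ X_1=e(\tau(\Delta t),S^n)+D/\rho^n .
\]
In \eqref{eq:lim} we use $\eta=-\rho S$ and add the constraint $\min_\kappa(\rho e)(\bu^\theta)\geq\epsilon\,(\rho e)(\ol\bw_\kappa)$.

\begin{theorem}\label{th:full}
Let $\bu_h^n$ take values in $\Omega^a$ on each closed cell. For any $d\geq1$, $p\geq1$, $q\geq0$ and $\Delta t>0$, the modified Lagrange step has a solution. For every solution, $\bu_h^{n+1}$ takes values in $\Omega^a$ on each closed cell, mass, momentum and total energy satisfy balances of the form \eqref{eq:cons} with consistent fluxes, and
\[
 \ol{\eta(\bu_h^{n+1})}_\kappa-\ol{\eta(\bu_h^n)}_\kappa+\frac1{|\kappa|}\sum_{F\subset\partial\kappa}{\cal T}_{\kappa,F}[\eta(\bu^{n+1^-})]\leq0 .
\]
\end{theorem}

\begin{proof}
The function $S^n$ is bounded and independent of $t$. The proofs of Lemmas~\ref{lem:energy}--\ref{lem:trac} therefore apply to the total energy, with $e(\cdot,S^n(x))$ in place of $e$. Mass and momentum are treated as before. As $D$ is now returned to the internal energy, \eqref{eq:balance} holds for $\rho E$ with zero right-hand side.

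Since $D\geq0$, we have $S^{n+1^-}\circ X_1\geq S^n$, hence $\int_{X_1(\kappa)}\eta(\bu^{n+1^-})\leq\int_\kappa\eta(\bu_h^n)$. The state $\bu^{n+1^-}$ lies in a compact subset of the convex set $\Omega^a$, so $\theta=0$ satisfies the three constraints of the limiter. We conclude with \eqref{eq:swept} and \eqref{eq:lim}.
\end{proof}

\section{Accuracy for smooth solutions}\label{sec:acc}

We return to \eqref{eq:euler} and prove the error estimate of Theorem~\ref{th:err}. Let $\bu_\ex$ be a smooth solution on $[0,T]\times\Omega$ with positive density. The meshes are shape-regular and quasi-uniform, and $\Delta t=\lambda h$ with $\lambda>0$ fixed but arbitrary. We assume $h,\Delta t\leq1$ and set $\mu=h^p+\Delta t^{q+1}$.

Fix a compact convex set ${\cal K}\subset\Omega^a$ whose interior contains the range of $\bu_\ex$. Positive constants $c$, $C$, and those implied by $O(\cdot)$, may depend on $\bu_\ex$, $T$, ${\cal K}$, $\lambda$, $p$, $q$, $d$, $\epsilon$, the pressure law and the mesh regularity. They do not depend on $h$ or $n$. The relative entropy
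\[
 \eta(\bu|\bg)=\eta(\bu)-\eta(\bg)-\eta'(\bg)\cdot(\bu-\bg)
\]
is comparable to $|\bu-\bg|^2$ on ${\cal K}\times{\cal K}$. A direct computation gives
\begin{equation}\label{eq:rel}
 \eta(\bu|\bu_\ex)=\tfrac12\rho|v-v_\ex|^2+\rho\,e(\tau|\tau_\ex),\qquad e(\tau|\hat\tau)=e(\tau)-e(\hat\tau)+\p(\hat\tau)(\tau-\hat\tau).
\end{equation}
We write ${\cal E}(\bu,t)=\int_\Omega\eta(\bu|\bu_\ex(t))$ and ${\cal E}^n={\cal E}(\bu_h^n,t^{(n)})$.

\subsection{Projection step}

The entropy constraint in \eqref{eq:lim} may be active for smooth data. The next lemma shows that it does no harm, with no assumption on the critical points of the solution.

\begin{lemma}\label{lem:proj}
There is $\delta_1>0$ such that, if $h+\|\bw-\bu_\ex(t)\|_{L^\infty}\leq\delta_1$, then ${\cal L}\bw$ takes values in ${\cal K}$ and
\[
 {\cal E}({\cal L}\bw,t)\leq(1+Ch)\,{\cal E}(\bw,t)+Ch^{2p+1}.
\]
\end{lemma}

\begin{proof}
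Fix $\kappa$. Write $\langle\cdot\rangle$ for the mean over $\kappa$ and $\|\cdot\|_\kappa$ for the root mean square. Put $\bg=\bu_\ex(t)$, $\tilde\bu=\pi_h\bw$, $\theta=\theta_\kappa$ and
\[
 \alpha=\|\bw-\bg\|_\kappa+h^{p+1},\qquad \delta=\|\tilde\bu-\langle\bw\rangle\|_\kappa,\qquad r=\|(1-\pi_h)\eta'(\tilde\bu)\|_\kappa .
\]
Polynomial approximation and equivalence of norms give
\[
 \max_\kappa|\tilde\bu-\bg|+\|\tilde\bu-\bw\|_\kappa\leq C\alpha,\qquad \max_\kappa|\tilde\bu-\langle\bw\rangle|\leq C\delta,\qquad \delta\leq C(\alpha+h).
\]
For small $\delta_1$, the function $\bw$ and all the scaled polynomials take values in ${\cal K}$, and the first constraint in \eqref{eq:lim} holds on all of $[0,1]$. The second constraint gives
\begin{equation}\label{eq:p1}
 \langle\eta(\bu^\theta|\bg)-\eta(\bw|\bg)\rangle\leq-\langle\eta'(\bg)\cdot(\tilde\bu-\bw)\rangle+A,\qquad
 A=(1-\theta)\langle\eta'(\bg)\cdot(\tilde\bu-\langle\bw\rangle)\rangle .
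\end{equation}
As $\tilde\bu-\bw$ is orthogonal to ${\cal P}_p(\kappa)$, the first term on the right is at most $Ch^{p+1}\alpha$. In $A$ we may subtract the constant $\eta'(\langle\bg\rangle)$ from $\eta'(\bg)$. Since $\|\bg-\langle\bg\rangle\|_\kappa\leq C\min(h,\delta+\alpha)$,
\begin{equation}\label{eq:p2}
 A\leq C(1-\theta)\,\delta\min(h,\delta+\alpha).
\end{equation}

Suppose $\theta<1$, so that $\delta>0$. The convex function $G(\vartheta)=\langle\eta(\bu^\vartheta)\rangle$ satisfies $G(\theta)=\langle\eta(\bw)\rangle$ and $G(1)-G(0)\geq c\delta^2$. Hence
\begin{equation}\label{eq:p3}
 c(1-\theta)\delta^2\leq G(1)-G(\theta)\leq\langle\eta'(\tilde\bu)\cdot(\tilde\bu-\bw)\rangle\leq Cr\alpha .
\end{equation}
We bound $r$ in two ways. Expanding $\eta'(\tilde\bu)$ to first order about $\langle\bw\rangle$ gives $r\leq C\delta^2$, and therefore $1-\theta\leq C\alpha$. The expansion
\[
 \eta'(\tilde\bu)=\eta'(\bg)+\eta''(\langle\bg\rangle)(\tilde\bu-\bg)+O((h+\alpha)\alpha)
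\]
gives $r\leq C(h^{p+1}+(h+\alpha)\alpha)$.

If $\alpha\geq h$, then $\delta\leq C\alpha$, and \eqref{eq:p2} yields $A\leq Ch\alpha^2$. If $\alpha<h$, then $\delta\leq Ch$, and \eqref{eq:p2} and \eqref{eq:p3} yield
\[
 A\leq Cr\alpha+C(1-\theta)\delta\alpha\leq C(h^{p+1}\alpha+h\alpha^2).
\]
In all cases, including $\theta=1$, the right-hand side of \eqref{eq:p1} is at most
\[
 C(h\alpha^2+h^{2p+1})\leq Ch\langle\eta(\bw|\bg)\rangle+Ch^{2p+1}.
\]
Multiply by $|\kappa|$ and sum over the cells.
\end{proof}

\subsection{Lagrange step}

Fix $n$ with $t^{(n+1)}\leq T$, and assume that $\bu_h^n$ takes values in ${\cal K}$. Write $\rho=\rho^n$. Let $Y$, $V$, $\tau_Y$, $P_Y$ be the exact quantities in \eqref{eq:lag} starting from $t^{(n)}$, so that $\rho_0=\rho_\ex(t^{(n)})$. We denote by $(\cdot,\cdot)_\rho$ and $\|\cdot\|_\rho$ the $L^2(\Omega)$ product and norm with weight $\rho$, and set
\[
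 \tn{z}=\max_{t\in I}\|z(t)\|_{L^2},\qquad
 B(z,\varphi)=\int_I(\partial_tz,\varphi)_\rho+(z(0),\varphi(0))_\rho,\qquad b=\sqrt{{\cal E}^n}+\mu .
\]

Let ${\cal I}_h$ be the continuous Lagrange interpolation of degree $p$. Let $\pi_RV$ be the polynomial of degree $q$ in $t$ that agrees with $V$ at $\Delta t$ and has the same moments against ${\cal P}_{q-1}(I)$. Put $W={\cal I}_h\pi_RV\in{\cal W}_h$. Standard approximation estimates and an integration by parts in $t$ give
\begin{equation}\label{eq:W}
 |W-V|+|\nabla(W-V)|\leq C\mu,\qquad W(\Delta t)={\cal I}_hV(\Delta t),\qquad B(W,\varphi)=B({\cal I}_hV,\varphi)
\end{equation}
for all $\varphi\in{\cal W}_h$.

Consider any $v=W+z\in{\cal W}_h$ with $s(v)\leq\frac14$, so that all $\nu_\kappa$ vanish. Set
\[
 y=\int_0^tz,\qquad z^0=v^n-{\cal I}_hV(0),\qquad N=\tn{z}+b .
\]
We have $\|z^0\|_{L^2}+\|\rho-\rho_0\|_{L^2}\leq Cb$ and $X-Y=y+\int_0^t(W-V)$. The inverse inequality $\tn{\nabla z}\leq Ch^{-1}\tn{z}$ and the relation $\Delta t=\lambda h$ give $\tn{\nabla y}\leq C\tn{z}$, and then
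\begin{equation}\label{eq:XY}
 \tn{X-Y}\leq C\Delta t\,N,\qquad \tn{\nabla(X-Y)}+\tn{\tau-\tau_Y}+\tn{P-P_Y}\leq CN .
\end{equation}

Subtracting the weak form of \eqref{eq:lag} from $R$ and using \eqref{eq:W}, we obtain the error equation
\begin{equation}\label{eq:err}
 R(v;\varphi)=B(z,\varphi)-(z^0,\varphi(0))_\rho-\int_I\!\int_\Omega(P-P_Y)\cof\nabla X:\nabla\varphi+O(\Delta t\,N\tn{\varphi}).
\end{equation}
Indeed, the remainder equals
\[
 \int_I\!\int_\Omega(\rho\,{\cal I}_h\partial_tV-\rho_0\partial_tV)\cdot\varphi-\int_I\!\int_\Omega P_Y(\cof\nabla X-\cof\nabla Y):\nabla\varphi .
\]
By the Piola identity, its second term is $\int_I\int_\Omega\varphi\cdot(\cof\nabla X-\cof\nabla Y)\nabla P_Y$, to which \eqref{eq:XY} applies.

\begin{lemma}\label{lem:slab}
There are $s_0\in(0,\frac14]$ and $\delta_2\in(0,1]$ such that, if $h+h^{-d/2}b\leq\delta_2$, then \eqref{eq:step} has a solution with $s(v)\leq s_0$. Every such solution satisfies
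\[
 \tn{z}\leq Cb,\qquad s(v)\leq C(h+h^{-d/2}b).
\]
\end{lemma}

\begin{proof}
Let $\omega=s(v)+\Delta t$ and $\beta=-\p'(1/\rho)/\rho$. The function $\beta$ is positive and independent of $t$. Pointwise,
\begin{gather*}
 P-P_Y=(-\beta+O(\omega))(J-J_Y)+O(|\rho-\rho_0|),\\
 J-J_Y=\dv(X-Y)+O(\omega|\nabla(X-Y)|),\qquad \cof\nabla X=\Id+O(\omega).
\end{gather*}
Thus $\tn{(P-P_Y)\cof\nabla X+\beta(\dv y)\Id}\leq C(\omega\tn{z}+b)$. Since $\Delta t\tn{\nabla\varphi}\leq C\tn{\varphi}$, equation \eqref{eq:err} becomes
\begin{equation}\label{eq:lin}
 R(v;\varphi)=B(z,\varphi)+\int_I\!\int_\Omega\beta\dv y\,\dv\varphi+O\big((\omega\tn{z}+b)\tn{\varphi}\big).
\end{equation}

We now use the test function of \cite{walkington}. Let $\pi_q$ be the $L^2(I)$ projection onto ${\cal P}_q(I)$, let $\chi=1-\zeta t/\Delta t$ with $0<\zeta\leq1$, and set
\[
 \Phi z=\pi_q(\chi z)=\chi z+\zeta\Lambda z,\qquad \Lambda z=(1-\pi_q)(tz/\Delta t).
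\]
Then $\Phi z\in{\cal W}_h$ and $\tn{\Phi z}\leq C\tn{z}$. As $\Lambda z$ is orthogonal in time to $\partial_tz$,
\[
 B(z,\Phi z)=\frac{1-\zeta}2\|z(\Delta t)\|_\rho^2+\frac12\|z(0)\|_\rho^2+\frac{\zeta}{2\Delta t}\int_I\|z\|_\rho^2+\zeta(z(0),\Lambda z(0))_\rho .
\]
By scaling, $\|\Lambda z(0)\|_\rho^2\leq c_q\Delta t^{-1}\int_I\|z\|_\rho^2$. Choose $\zeta=\min(1,1/(2c_q))$. Young's inequality gives
\[
 B(z,\Phi z)\geq\frac{\zeta}{4\Delta t}\int_I\|z\|_\rho^2\geq c\tn{z}^2 .
\]
In particular $\Phi$ is a bijection of ${\cal W}_h$.

Next, $g=\dv y$ has degree at most $q+1$ in $t$, with $g(0)=0$ and $\partial_tg=\dv z$. Since $t\partial_tg-(q+1)g$ has degree at most $q$, we have $\Lambda\partial_tg=(q+1)(1-\pi_q)g/\Delta t$. So at each point $x$,
\[
 \int_Ig\dv\Phi z=\frac{1-\zeta}2g(\Delta t)^2+\frac{\zeta}{2\Delta t}\int_Ig^2+\frac{\zeta(q+1)}{\Delta t}\int_I|(1-\pi_q)g|^2\geq0 .
\]
By \eqref{eq:lin}, we can therefore fix $s_0$ and $C_1$ such that, for small $h$,
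\begin{equation}\label{eq:coer}
 R(W+z;\Phi z)\geq\frac c2\tn{z}\big(\tn{z}-C_1b\big)\qquad\text{whenever }s(W+z)\leq s_0 .
\end{equation}
This proves $\tn{z}\leq C_1b$ for every solution with $s(v)\leq s_0$.

On the ball $\tn{z}\leq2C_1b$, the inverse inequality gives
\[
 s(W+z)\leq C\Delta t\,(1+h^{-1-d/2}\tn{z})\leq C(h+h^{-d/2}b),
\]
which is at most $s_0$ if $\delta_2$ is small. By \eqref{eq:coer} and Brouwer's theorem, $z\mapsto R(W+z;\Phi\,\cdot)$ vanishes in this ball. As $\Phi$ is onto, this zero solves \eqref{eq:step}.
\end{proof}

\begin{lemma}\label{lem:lag}
Under the assumptions of Lemma~\ref{lem:slab}, every solution with $s(v)\leq s_0$ satisfies
\[
 {\cal E}(\bu^{n+1^-},t^{(n+1)})\leq{\cal E}^n+C\Delta t\,b^2,\qquad
 \|\bu^{n+1^-}-\bu_\ex(t^{(n+1)})\|_{L^\infty}\leq C(h+h^{-d/2}b).
\]
\end{lemma}

\begin{proof}
We now have $N\leq Cb$. Let $\sigma=\tau-\tau_Y$ and $Q(t)=\int_\Omega\rho\,e(\tau|\tau_Y)$. Differentiation gives
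\begin{align*}
 \partial_te(\tau|\tau_Y)&=-(P-P_Y)\partial_t\sigma-\big(P-P_Y-\p'(\tau_Y)\sigma\big)\partial_t\tau_Y,\\
 \rho\,\partial_t\sigma&=\cof\nabla X:\nabla z+\Big(\cof\nabla X:\nabla W-\frac{\rho}{\rho_0}\cof\nabla Y:\nabla V\Big).
\end{align*}
The last term of the first line is $O(\sigma^2)$. The bracket in the second line is $O(b)$ in $L^2$, by \eqref{eq:W} and \eqref{eq:XY}. Hence
\[
 Q'=-\int_\Omega(P-P_Y)\cof\nabla X:\nabla z+O(b^2).
\]
Take $\varphi=z$ in \eqref{eq:err}. Since $B(z,z)-(z^0,z(0))_\rho\geq\frac12\|z(\Delta t)\|_\rho^2-\frac12\|z^0\|_\rho^2$, we get
\begin{equation}\label{eq:onestep}
 \tfrac12\|z(\Delta t)\|_\rho^2+Q(\Delta t)\leq\tfrac12\|z^0\|_\rho^2+Q(0)+C\Delta t\,b^2 .
\end{equation}

By \eqref{eq:rel}, ${\cal E}^n=\frac12\|v^n-V(0)\|_\rho^2+Q(0)$. Also $|V-{\cal I}_hV|\leq Ch^{p+1}\leq C\Delta t\,b$. So the right-hand side of \eqref{eq:onestep} is at most ${\cal E}^n+C\Delta t\,b^2$.

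At the end of the step, a change of variables gives
\[
 {\cal E}(\bu^{n+1^-},t^{(n+1)})=\tfrac12\|v-v_\ex\circ X\|_\rho^2+\int_\Omega\rho\,e(\tau|\tau_\ex\circ X),
\]
where $V=v_\ex\circ Y$ and $\tau_Y=\tau_\ex\circ Y$. By \eqref{eq:W} and \eqref{eq:XY}, $v-v_\ex\circ X$ differs from $z(\Delta t)$ by $O(\Delta t\,b)$ in $L^2$. Moreover,
\[
 |e(\tau|\tau_\ex\circ X)-e(\tau|\tau_Y)|\leq C|X-Y|\,(|\sigma|+|X-Y|).
\]
Thus ${\cal E}(\bu^{n+1^-},t^{(n+1)})$ exceeds the left-hand side of \eqref{eq:onestep} by at most $C\Delta t\,b^2$. This proves the first estimate.

For the second, inverse inequalities bound $|\rho-\rho_0|$ and $|z|$ by $Ch^{-d/2}b$. Furthermore $|J-1|\leq Cs(v)$ and $|X-x|\leq C\Delta t$. It remains to insert these bounds in \eqref{eq:push}.
\end{proof}

\subsection{Error estimate}

\begin{theorem}\label{th:err}
Let $\min(p,q+1)>d/2$ and $\Delta t=\lambda h$, with $\lambda>0$ arbitrary. Let $\bu_h^0={\cal L}\bu_\ex(0)$, and at each step take a solution of \eqref{eq:step} for which $s(v)$ is smallest. There are $h_0>0$ and $C$ such that, for $h\leq h_0$, the viscosity vanishes at every step up to time $T$ and
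\[
 \max_{t^{(n)}\leq T}\|\bu_h^n-\bu_\ex(t^{(n)})\|_{L^2(\Omega)}\leq C\big(h^p+\Delta t^{q+1}\big).
\]
The same holds for any choice of solutions with $s(v)\leq s_0$.
\end{theorem}

\begin{proof}
A solution with smallest $s(v)$ exists by Lemma~\ref{lem:exist}. By Lemma~\ref{lem:proj}, for small $h$ the state $\bu_h^0$ takes values in ${\cal K}$ and ${\cal E}^0\leq Ch^{2p+1}\leq\mu^2$.

Suppose that $\bu_h^n$ takes values in ${\cal K}$ and that ${\cal E}^n\leq M\mu^2$, for some $M$ to be fixed. Since $h^{-d/2}\mu\to0$, the hypothesis of Lemma~\ref{lem:slab} holds for $h\leq h_0(M)$. The selected solution then has $s(v)\leq s_0\leq\frac14$, so the viscosity vanishes. After reducing $h_0(M)$, Lemma~\ref{lem:lag} allows us to apply Lemma~\ref{lem:proj} to $\bu^{n+1^-}$. Hence $\bu_h^{n+1}$ takes values in ${\cal K}$ and
\[
 {\cal E}^{n+1}\leq(1+Ch)({\cal E}^n+C\Delta t\,b^2)+Ch^{2p+1}.
\]
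It follows that
\[
 {\cal E}^{n+1}+\mu^2\leq(1+C_2\Delta t)({\cal E}^n+\mu^2),
\]
with $C_2$ independent of $M$. Choosing $M=2\exp(C_2T)$ closes the induction. The result follows because ${\cal E}^n$ is comparable to the squared $L^2$ error.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have constructed a Lagrange-projection scheme for which the conclusions of \cite[Theorem~4]{renac1} hold in a stronger form, with no CFL or subcharacteristic condition, in any dimension and for any degree in time. For smooth isentropic flows it converges at an arbitrarily high rate in space and time, whatever the fixed ratio $\Delta t/h$. The restriction on the degrees in Theorem~\ref{th:err} is void in one dimension.

The analysis has limits. It assumes exact integration and an exact solution of the nonlinear system, whose uniqueness is not claimed, and we report no computations. The proved rate in space is $p$, whereas $p+1$ is observed numerically for the scheme of \cite{renac1}. The error constant depends on $\Delta t/h$ and on the pressure law, so accuracy uniform in the Mach number is not established. For the full system we have proved the stability properties only. It remains open whether a linearly implicit scheme can satisfy both Theorem~\ref{th:main} and Theorem~\ref{th:err}.

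\begin{thebibliography}{99}\small

\bibitem{abgrall} Abgrall, R., Maire, P.-H., Ricchiuto, M.: Embedding general conservation constraints in discretizations of hyperbolic systems on arbitrary meshes: a multidimensional framework. arXiv:2509.25967

\bibitem{arun} Arun, K.R., Ghorai, R., Kar, M.: An asymptotic preserving and energy stable scheme for the barotropic Euler system in the incompressible limit. arXiv:2206.06063

\bibitem{chalons} Chalons, C., Stauffert, M.: A high-order discontinuous Galerkin Lagrange projection scheme for the barotropic Euler equations. In: Finite Volumes for Complex Applications VIII. Springer (2017)

\bibitem{chen} Chen, X.-K., Liu, Y., Shu, C.-W.: The error estimate of entropy-stable discontinuous Galerkin methods for hyperbolic conservation laws. arXiv:2608.06642

\bibitem{coquel} Coquel, F., Nguyen, Q.L., Postel, M., Tran, Q.H.: Entropy-satisfying relaxation method with large time-steps for Euler IBVPs. Math. Comput. 79, 1493--1533 (2010)

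\bibitem{dafermos} Dafermos, C.M.: The second law of thermodynamics and stability. Arch. Ration. Mech. Anal. 70, 167--179 (1979)

\bibitem{dobrev} Dobrev, V.A., Kolev, T.V., Rieben, R.N.: High-order curvilinear finite element methods for Lagrangian hydrodynamics. SIAM J. Sci. Comput. 34, B606--B641 (2012)

\bibitem{friedrich} Friedrich, L., Schn\"ucke, G., Winters, A.R., Del Rey Fern\'andez, D.C., Gassner, G.J., Carpenter, M.H.: Entropy stable space-time discontinuous Galerkin schemes with summation-by-parts property for hyperbolic conservation laws. J. Sci. Comput. 80, 175--222 (2019)

\bibitem{fu} Fu, G., Liu, C.: High-order variational Lagrangian schemes for compressible fluids. arXiv:2302.13977

\bibitem{godlewski} Godlewski, E., Raviart, P.-A.: Numerical Approximation of Hyperbolic Systems of Conservation Laws. Springer (1996)

\bibitem{gomez} G\'omez, S., Nikoli\'c, V.: Combined DG-CG finite element method for the Westervelt equation. arXiv:2412.09095

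\bibitem{hiltebrand} Hiltebrand, A., Mishra, S.: Entropy stable shock capturing space-time discontinuous Galerkin schemes for systems of conservation laws. Numer. Math. 126, 103--151 (2014)

\bibitem{ladeveze} Ladev\`eze, P., Leguillon, D.: Error estimate procedure in the finite element method and applications. SIAM J. Numer. Anal. 20, 485--509 (1983)

\bibitem{liu1} Liu, Y., Guo, W., Jiang, Y., Sun, Z.: A limiter-based approach to construct high-order fully-discrete entropy stable explicit DG schemes for hyperbolic conservation laws. arXiv:2603.27478

\bibitem{liu2} Liu, Y., Jiang, Y., Zhang, M.: High-order fully discrete entropy-stable DG methods with compact explicit single-step time discretizations. arXiv:2610.30535

\bibitem{plessier} Plessier, A., Del Pino, S., Despr\'es, B.: Implicit discretization of Lagrangian gas dynamics. ESAIM Math. Model. Numer. Anal. 57 (2023)

\bibitem{renac1} Renac, F.: A robust high-order Lagrange-projection like scheme with large time steps for the isentropic Euler equations. Numer. Math. 135 (2017); arXiv:1602.01598

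\bibitem{renac2} Renac, F.: A robust high-order discontinuous Galerkin method with large time steps for the compressible Euler equations. Commun. Math. Sci. 15 (2017)

\bibitem{walkington} Walkington, N.J.: Combined DG--CG time stepping for wave equations. SIAM J. Numer. Anal. 52, 1398--1417 (2014)

\bibitem{wu} Wu, K.: Preprint on the entropy--positivity--oscillation (EPO) framework (2026), as described in \cite{liu1,liu2}

\bibitem{zhang} Zhang, X., Shu, C.-W.: On positivity-preserving high order discontinuous Galerkin schemes for compressible Euler equations on rectangular meshes. J. Comput. Phys. 229, 8918--8934 (2010)

\end{thebibliography}

\end{document}
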